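\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lm}{\lambda}
\newcommand{\si}{\sigma}

\title[Variance of zeroes: a short proof]{A short proof of the asymptotic formula for the variance of the number of zeroes of a stationary Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assaf, Buckley and Feldheim determined the order of growth of the variance of the number of zeroes of a stationary Gaussian process, under a mixing condition. We give a short proof of their theorem which needs neither Wiener chaos nor combinatorial identities. It rests on one observation: up to a constant and an exact second derivative, the two-point function of the zeroes is a multiple of the Taylor remainder of a convex function. One further elementary lemma removes the mixing condition, and so proves the strong form of their conjecture.
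\end{abstract}
\maketitle

\section{Introduction}

The variance of the number of zeroes of a stationary Gaussian process (SGP) has been known as an explicit integral since the 1960s. The integrand need not have constant sign, and the size of the integral is hard to read off. Assaf, Buckley and Feldheim \cite{ABF} found the order of growth by another route, which passes through the Wiener chaos expansion and two computer-generated hypergeometric recurrences.

The purpose of this note is to obtain their theorem directly from the classical integral. One integration by parts makes the integrand non-negative, and Taylor's formula then bounds it from both sides. With little extra work, the same formula shows that the theorem holds for every non-degenerate process.

\subsection{Results}
Let $f:\R\to\R$ be a centred SGP with continuous paths. Its covariance kernel $r$ and its (symmetric) spectral measure $\rho$ are related by
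\[
r(t)=\E[f(0)f(t)]=\int_\R e^{-i\lm t}\,d\rho(\lm),\qquad r(0)=1.
\]
Write $N(T)$ for the number of zeroes of $f$ in $[0,T]$. We suppose that $\si^2=\int\lm^2d\rho(\lm)$ is positive and finite, so that $r\in C^2(\R)$ and $r''(0)=-\si^2$. The Kac--Rice formula, as proved by It\^o \cite{Ito} and Ylvisaker \cite{Ylv}, states that
\begin{equation}\label{eq:mean}
\E[N(T)]=\frac{\si}{\pi}T.
\end{equation}
As in \cite{ABF}, it is a standing assumption that $\E[N(T)^2]<\infty$. By \cite{CL,Gem} this holds exactly when $(r''(t)-r''(0))/t$ is integrable near $0$ (the Geman condition). We call $f$ \emph{degenerate} if $r(t)=\cos(\si t)$. Set
\[
u=r+\frac{r''}{\si^2},\qquad I(T)=\int_0^T(T-t)\,u(t)^2\,dt,\qquad
\varphi=\frac{|r'|}{\si}+\max\Big\{|r|,\frac{|r''|}{\si^2}\Big\}.
\]
We write $A(T)\asymp B(T)$ if, for every $T_0>0$, the ratio $A/B$ lies between two positive constants on $[T_0,\infty)$. The constants may depend on $\rho$ and $T_0$.\footnote{The definition of $\asymp$ in \cite{ABF} reads `for all $T>0$', but a neighbourhood of $0$ has to be excluded. Indeed $I(T)\le 2T^2$, whereas $\var[N(T)]\ge \si T/\pi-(\si T/\pi)^2$ because $N(T)^2\ge N(T)$.} Our main aim is a new proof of the following result.

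\begin{thm}[Assaf--Buckley--Feldheim {\cite[Theorem 1]{ABF}}]\label{thm:main}
If
\begin{equation}\label{eq:mixing}
\limsup_{|t|\to\infty}\varphi(t)<1,
\end{equation}
then $\var[N(T)]\asymp I(T)$.
\end{thm}

The lower bound comes with an explicit constant, the same as in \cite[Proposition 3]{ABF}.

\begin{prop}\label{prop:LB}
For all $T>0$ we have $\var[N(T)]\ge \frac{\si^2}{\pi^2}I(T)$. If $f$ is non-degenerate then $I(T)/T$ is positive and non-decreasing on $(0,\infty)$.
\end{prop}

Our second theorem is the strong form of the conjecture made in \cite[Section 1.2]{ABF}.

\begin{thm}\label{thm:strong}
For every non-degenerate SGP we have $\var[N(T)]\asymp I(T)$.
\end{thm}

We record three consequences. Part (a) is \cite[Theorem 2]{ABF}. Parts (b) and (c) were proved there under \eqref{eq:mixing}, and (c) only for small $\theta$.

\begin{cor}\label{cor}
Let $f$ be non-degenerate.
\begin{enumerate}[label={\rm(\alph*)}]
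\item If $\varphi(t)\to0$ as $t\to\infty$ and $u\notin L^2(\R)$, then $\var[N(T)]/I(T)\to\si^2/\pi^2$ as $T\to\infty$.
\item We have $\var[N(T)]\asymp T$ if and only if $u\in L^2(\R)$.
\item For any $0\le\theta<1$, replacing $\rho$ by $(1-\theta)\rho+\frac\theta2(\delta_\si+\delta_{-\si})$ preserves the order of $\var[N(T)]$.
\end{enumerate}
\end{cor}

\subsection{Discussion}
The proof explains why $u^2$ appears. Let $c(t)$ be the correlation of $f'(0)$ and $f'(t)$ given $f(0)$ and $f(t)$. Then $u$ is a multiple of $r-c$, so it compares the conditional correlation of the slopes with the correlation of the values. The variance is governed by the gap, at the point $c$, between a fixed convex function and its tangent at $r$. Such a gap is quadratic in $r-c$.

The quantity that enters our upper bound is not $\varphi$ but
\[
\Delta(t)=1-r(t)^2-\frac{r'(t)^2}{\si^2},
\]
the variance of $f(0)$ given $f(t)$ and $f'(t)$. Since $\Delta\ge1-\varphi^2$, condition \eqref{eq:mixing} gives $\liminf_{t\to\infty}\Delta(t)>0$. This is all that the proof of Theorem~\ref{thm:main} uses.

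\subsection{Background and motivation}
The two-point formula from which we start goes back to Rice, and was made rigorous by Cram\'er and Leadbetter \cite[Sections 10.6--10.7]{CL}; see also \cite{KL} and the survey \cite{Kratz}. Work of Cuzick \cite{Cuz} and Slud \cite{Slud} shows that the variance is linear when $r,r''\in L^2(\R)$. Lachi\`eze-Rey \cite{LR} proved that for non-degenerate processes it is at least linear, and that $u\in L^2(\R)$ is necessary for linearity. More recently Gass \cite{Gass} gave spectral criteria for cancellation in a given chaos, for general local functionals of Gaussian fields.

The closest work is \cite{ABF}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know. There the contribution of the $2q$'th chaos is computed by the diagram formula, as the integral of a polynomial in $r,r',r''$. After a multiple of $(r^{2q})''$ is added, this polynomial is shown to be divisible by $u^2$, using Zeilberger's algorithm. The quotients are then bounded by a method of Arcones and summed over $q$. The added terms sum to a multiple of $(\arcsin^2r)''$. Thus the idea of removing this second derivative is due to \cite{ABF}, and the boundary term in our formula \eqref{eq:formula} already appears in \cite[Proposition 7]{ABF}. What we add is that, in the closed two-point formula, this correction is a tangent line. This replaces the expansion, the divisibility and the summation.

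For the winding of a complex-valued process, Buckley and Feldheim \cite[Proposition 4.1]{BF} had earlier used integration by parts to reach a visibly non-negative kernel. Formula \eqref{eq:formula} is a real counterpart of theirs. It is also similar in spirit to the integral-geometric identities of Banchoff and Pohl \cite{BP}.

\subsection{Outline of our methods}
Take $\si=1$ and let $\kappa/\pi^2$ be the two-point function of the zeroes. In Section~\ref{sec:formula} we write
\[
\kappa=1-\tfrac12(\arcsin^2r)''+K,
\]
where $K$ is a multiple of a Taylor remainder. The second derivative contributes only a bounded term to the variance. In Sections~\ref{sec:LB} and~\ref{sec:UB} we check that
\[
\frac{u^2}{2}\le K\le\frac{2u^2}{3\Delta},
\]
and Theorem~\ref{thm:main} follows. Section~\ref{sec:singular}, which is not needed for Theorem~\ref{thm:main}, deals with the times at which $\Delta$ is small and proves Theorem~\ref{thm:strong}. The two-point formula is usually stated with extra non-degeneracy or smoothness assumptions, so in Section~\ref{sec:KR} we derive it from \eqref{eq:mean}. No result of \cite{ABF} is used in our proofs.

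\section{Examples}

\subsection{The degenerate process}
Let $r(t)=\cos t$. Then $u$, $\Delta$ and $K$ vanish, and \eqref{eq:formula} reduces to $\var[N(T)]=p(1-p)$, where $p$ is the fractional part of $T/\pi$. This is the variance for a uniform translate of $\pi\Z$, as it should be. Since $I\equiv0$, this process must be excluded from Theorem~\ref{thm:strong}.

\subsection{A Bernoulli convolution}
Let $r(t)=\prod_{n\ge1}\cos(t/n!)$. Here $\limsup_{t\to\infty}|r(t)|=1$ (see \cite{LR}), so \eqref{eq:mixing} fails. It is shown in \cite[Section 2.6]{ABF} that $I(T)=T^{2-(\log2+o(1))/\log\log T}$, which gives a lower bound for the variance. By Theorem~\ref{thm:strong} this is its true size.

\section{A formula for the variance}\label{sec:formula}

Passing from $f(t)$ to $f(t/\si)$ and from $T$ to $\si T$ preserves the number of zeroes and multiplies $I$ by $\si^2$. We therefore \emph{assume from now on that $\si=1$}. The derivative $f'$ is taken in quadratic mean.

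Let $\Lambda=\{t:|r(t)|=1\}$. If $\tau\in\Lambda$ then $f(\cdot+\tau)=r(\tau)f$ almost surely, and $r(\cdot+\tau)=r(\tau)r$. So $\Lambda$ is a subgroup of $\R$, and it is discrete because $r''(0)=-1$. (Under \eqref{eq:mixing} it is just $\{0\}$.) On $\R\setminus\Lambda$ we define
\[
s=\sqrt{1-r^2},\qquad v=1-\frac{r'^2}{s^2}=\frac{\Delta}{s^2}.
\]
By Gaussian regression, the covariance matrix of $(f'(0),f'(t))$ given $(f(0),f(t))$ is
\begin{equation}\label{eq:regression}
\begin{pmatrix}1&-r''\\-r''&1\end{pmatrix}-\frac{r'^2}{s^2}\begin{pmatrix}1&r\\r&1\end{pmatrix}
=v\begin{pmatrix}1&c\\c&1\end{pmatrix},
\qquad\text{where}\quad v(r-c)=u.
\end{equation}
In particular $0\le v\le1$ and $|c|\le1$. If $v=0$ then the matrix vanishes, so $u=0$, and we take $c=r$. Finally, for $|x|\le1$ let
\[
F(x)=\sqrt{1-x^2}+x\arcsin x,\qquad\text{so that}\qquad F'(x)=\arcsin x,\quad F''(x)=\frac1{\sqrt{1-x^2}}.
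\]
This function is convex, with minimum $F(0)=1$.

\begin{prop}\label{prop:formula}
The function
\[
K=\frac vs\Big(F(c)-F(r)-F'(r)(c-r)\Big)
\]
is non-negative and locally integrable on $\R$, and for all $T>0$
\begin{equation}\label{eq:formula}
\var[N(T)]=\frac2{\pi^2}\int_0^T(T-t)K(t)\,dt+\Big(\frac14-\frac{\arcsin^2r(T)}{\pi^2}\Big).
\end{equation}
\end{prop}

Note that the last term lies in $[0,\frac14]$. The only input is the classical two-point formula, in which $\cZ$ denotes the zero set of $f$.

\begin{lem}[Two-point Kac--Rice formula]\label{lem:KR}
For every Borel subset $B$ of $\Omega=\{(x,y):y-x\notin\Lambda\}$,
\[
\E\big[\#(\cZ^2\cap B)\big]=\frac1{\pi^2}\iint_B\kappa(y-x)\,dx\,dy,\qquad\text{where}\quad\kappa=\frac vsF(c).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:formula}, assuming Lemma~\ref{lem:KR}]
Let $b(t)=\max\{T-|t|,0\}$. If $\tau\in\Lambda$ then $\cZ+\tau=\cZ$, so by \eqref{eq:mean} the expected number of pairs of zeroes $(x,x+\tau)$ in $[0,T]^2$ is $b(\tau)/\pi$. Lemma~\ref{lem:KR} counts the remaining pairs. Since $\pi^2\E[N(T)]^2=T^2=\int b$, we obtain
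\begin{equation}\label{eq:classical}
\pi^2\var[N(T)]=\pi\sum_{\tau\in\Lambda}b(\tau)+\int_\R b\,(\kappa-1).
\end{equation}
The variance is finite for every $T$, so $\kappa$ is locally integrable.

Put $a=\arcsin r$ and $g=\frac12a^2$. Off $\Lambda$ we have $a'=r'/s$, and therefore, by \eqref{eq:regression},
\[
a'^2=1-v,\qquad a''=\frac{r''}{s}+\frac{rr'^2}{s^3}=-\frac{vc}{s},\qquad g''=a'^2+aa''=1-\frac vs(s+ac).
\]
But $s+ac=F(r)+F'(r)(c-r)$ is the tangent to $F$ at $r$, evaluated at $c$. Hence
\begin{equation}\label{eq:key}
\kappa-1=K-g''.
\end{equation}
Convexity gives $K\ge0$, and $-(s+ac)\le\pi/2\le2F(c)$ gives
\begin{equation}\label{eq:crude}
K\le3\kappa.
\end{equation}
So $K$ is locally integrable, and by \eqref{eq:key} so is $g''$.

As $t\downarrow0$ we have $r'(t)\sim-t$, $s(t)\sim t$ and $a(t)\to\pi/2$, so $g'(t)\to-\pi/2$. The continuous function $g$ is even and $\Lambda$-periodic, so $g'$ jumps by $-\pi$ at each point of $\Lambda$. Integrating by parts,
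\[
\int_\R b\,g''-\pi\sum_{\tau\in\Lambda}b(\tau)=-\int_\R b'g'=2g(T)-2g(0)=a(T)^2-\frac{\pi^2}4.
\]
Insert this and \eqref{eq:key} into \eqref{eq:classical}. The sums over $\Lambda$ cancel and, as $K$ is even, we are left with \eqref{eq:formula}.
\end{proof}

Both of our bounds come from Taylor's formula with integral remainder. Where $v>0$ we have $c-r=-u/v$, and so
\begin{equation}\label{eq:taylor}
K=\frac{u^2}{vs}\int_0^1\frac{1-y}{\sqrt{1-x_y^2}}\,dy,\qquad x_y=(1-y)r+yc.
\end{equation}
This is valid even if $|c|=1$, since $F'$ is absolutely continuous on $[-1,1]$. Where $v=0$ we have $K=u=0$.

\section{Lower bound}\label{sec:LB}

\begin{proof}[Proof of Proposition~\ref{prop:LB}]
The integral in \eqref{eq:taylor} is at least $\frac12$, and $vs\le1$. Thus $K\ge u^2/2$, and \eqref{eq:formula} gives $\var[N(T)]\ge I(T)/\pi^2$.

Clearly $I(T)/T=\int_0^T(1-t/T)u(t)^2dt$ is non-decreasing. Suppose that it vanishes for some $T>0$. Then $r''+r=0$ on $[-T,T]$, so $r(t)=\cos t$ there. Consequently $\int\lm^4d\rho=r^{(4)}(0)=1$, whence $\int(1-\lm^2)^2d\rho=0$ and $f$ is degenerate.
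\end{proof}

\section{Upper bound}\label{sec:UB}

By concavity of $1-x^2$ we have $1-x_y^2\ge(1-y)s^2$. The integral in \eqref{eq:taylor} is therefore at most $\frac1s\int_0^1\sqrt{1-y}\,dy=\frac2{3s}$. Since $vs^2=\Delta$, this shows that
\begin{equation}\label{eq:UB}
\Delta K\le\tfrac23u^2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:mixing} there are $\delta,t_0>0$ such that $\Delta\ge1-\varphi^2\ge\delta$ on $[t_0,\infty)$. In particular $f$ is non-degenerate. From \eqref{eq:formula}, \eqref{eq:UB} and Proposition~\ref{prop:LB},
\[
\frac1{\pi^2}I(T)\le\var[N(T)]\le\frac{4}{3\pi^2\delta}I(T)+\frac{2T}{\pi^2}\int_0^{t_0}K+\frac14.
\]
For $T\ge T_0$, Proposition~\ref{prop:LB} gives $I(T)\ge TI(T_0)/T_0\ge I(T_0)>0$. So the last two terms are at most a constant multiple of $I(T)$. \qed

\subsection{Proof of Corollary~\ref{cor}~(a)}
As $t\to\infty$ we have $r,r',r''\to0$, so $v,s\to1$ and $c\to0$. By \eqref{eq:taylor}, $K=(\frac12+o(1))u^2$. Hence for each $\varepsilon>0$ formula \eqref{eq:formula} yields
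\[
I(T)\le\pi^2\var[N(T)]\le(1+\varepsilon)I(T)+C_\varepsilon(1+T).
\]
This suffices, because $I(T)/T\to\int_0^\infty u^2=\infty$. \qed

\section{Singular spectral measure}\label{sec:singular}

If $\rho$ has a singular part then $\Delta$ may be small at arbitrarily large times, and there \eqref{eq:UB} says little. The next lemma shows that $u$ cannot be small near such a time.

\begin{lem}\label{lem:window}
If $f$ is non-degenerate then there are $\ell,C>0$ such that for all $t\in\R$
\[
1\le C\big(\Delta(t)+U(t)\big),\qquad\text{where}\quad U(t)=\int_{t-\ell}^{t+\ell}u^2.
\]
\end{lem}

\subsection{Proof of Theorem~\ref{thm:strong}, assuming Lemma~\ref{lem:window}}
Fix $z\in\R$ and apply Lemma~\ref{lem:KR} to the set of $(x,y)\in\Omega$ with $0\le x\le1$ and $|y-x-z|\le\ell$. This set lies in a product of two intervals of length at most $2\ell+1$. By \eqref{eq:crude}, the Cauchy--Schwarz inequality and stationarity,
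\[
\int_{z-\ell}^{z+\ell}K\le3\int_{z-\ell}^{z+\ell}\kappa\le3\pi^2\,\E[N(2\ell+1)^2]=:M,
\]
and $M$ does not depend on $z$.

Multiplying the inequality of Lemma~\ref{lem:window} by $K$ and using \eqref{eq:UB}, we get $K\le C(u^2+KU)$. Fubini's theorem and the bound $|u|\le2$ now give, for every $S>0$,
\[
\int_0^SK\le C\int_0^Su^2+CM\int_{-\ell}^{S+\ell}u^2\le C'\Big(1+\int_0^Su^2\Big).
\]
Integrating over $S\in[0,T]$ yields $\int_0^T(T-t)K(t)\,dt\le C'(T+I(T))$. The theorem follows from \eqref{eq:formula} and Proposition~\ref{prop:LB}, as in the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Lemma~\ref{lem:window}}
We approximate $r(t+h)$ in two ways. First, $f(t)$ and $f'(t)$ are orthonormal, so $f(0)-r(t)f(t)-r'(t)f'(t)$ has variance $\Delta(t)$. Taking its covariance with $f(t+h)$, we see that
\[
|r(t+h)-r(t)r(h)+r'(t)r'(h)|\le\sqrt{\Delta(t)}.
\]
Second, solving $r''+r=u$ by variation of constants gives
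\[
r(t+h)-r(t)\cos h-r'(t)\sin h=\int_0^h\sin(h-x)\,u(t+x)\,dx.
\]
Write $w(h)=r(h)-\cos h$. Subtracting, we find that for $|h|\le\ell$
\begin{equation}\label{eq:compare}
|r(t)w(h)-r'(t)w'(h)|\le\sqrt{\Delta(t)}+\sqrt{2\ell\,U(t)}.
\end{equation}
The even function $w^2$ vanishes at $0$ but not identically, so we may choose $\ell>0$ at which its derivative is non-zero. Then $m=\min\{|w(\ell)|,|w'(\ell)|\}>0$. As $w$ is even and $w'$ is odd, for one of $h=\pm\ell$ the left-hand side of \eqref{eq:compare} equals $|r(t)w(\ell)|+|r'(t)w'(\ell)|$. Therefore
\[
m^2\big(1-\Delta(t)\big)=m^2\big(r(t)^2+r'(t)^2\big)\le2\Delta(t)+4\ell\,U(t),
\]
which proves the lemma. \qed

\subsection{Proof of Corollary~\ref{cor}~(b) and (c)}
Part (b) follows from Theorem~\ref{thm:strong}, since $I(T)/T$ is positive and increases to $\int_0^\infty u^2$. In part (c), the change of measure preserves $\si$ and the Geman condition, and multiplies $u$ by $1-\theta$. The new process is thus non-degenerate, and Theorem~\ref{thm:strong} applies to both. \qed

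\section{Proof of Lemma~\ref{lem:KR}}\label{sec:KR}

We follow the standard method of counting sign changes on a grid (compare \cite[Chapter 10]{CL}).

\subsection{Discretisation}
Let $J$ be a half-open dyadic interval, divided into cells of length $h=2^{-n}$. Let $N_h(J)$ be the number of cells at whose endpoints $f$ has opposite signs. Almost surely $f$ vanishes at no dyadic rational. So $N_h(J)$ is non-decreasing in $n$, and it is at most $\#(\cZ\cap J)$. Its mean is $|J|\arccos r(h)/(\pi h)$, which tends to $|J|/\pi$. By \eqref{eq:mean}, it follows that $N_h(J)\uparrow\#(\cZ\cap J)$ almost surely.

It is enough to prove the lemma for products $B=J_1\times J_2$ of dyadic intervals with $\overline B\subset\Omega$. For these, monotone convergence gives
\[
\E\big[\#(\cZ^2\cap B)\big]=\lim_{n\to\infty}\sum_{(x,y)\in B\cap h\Z^2}p_h(y-x),\qquad
p_h(t)=\Pro\big[f(0)f(h)<0,\ f(t)f(t+h)<0\big].
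\]
We shall show that $h^{-2}p_h(t)\to\kappa(t_*)/\pi^2$ as $(h,t)\to(0,t_*)$, for every $t_*\notin\Lambda$. Then $\kappa$ is continuous off $\Lambda$ and $h^{-2}p_h\to\kappa/\pi^2$ locally uniformly there, so the sums converge to the required integral.

\subsection{The limit}
Define
\[
\xi=\tfrac12\big(f(0)+f(h),\,f(t)+f(t+h)\big),\qquad
\eta=\tfrac1h\big(f(h)-f(0),\,f(t+h)-f(t)\big).
\]
The event in $p_h(t)$ is that $2|\xi_i|<h|\eta_i|$ for $i=1,2$. Write $\eta=\zeta+A\xi$, where $A$ is a deterministic matrix and $\zeta$ is independent of $\xi$. If $q$ denotes the density of $\xi$, then substituting $\xi=hz$ gives
\[
h^{-2}p_h(t)=\E\int_{\R^2}\mathbf 1\big\{2|z_i|<|\zeta_i+h(Az)_i|\text{ for }i=1,2\big\}\,q(hz)\,dz.
\]

As $(h,t)\to(0,t_*)$, the vectors $\xi$ and $\eta$ converge in quadratic mean to $(f(0),f(t_*))$ and $(f'(0),f'(t_*))$, and the first limit has non-singular covariance. Hence $A$ and $q$ stay bounded, $q(hz)\to1/(2\pi s(t_*))$, and the covariance $\Sigma$ of $\zeta$ tends to the matrix \eqref{eq:regression} at $t_*$. We realise $\zeta$ as $\Sigma^{1/2}G$ for a fixed standard Gaussian vector $G$. Then $\zeta$ converges pointwise to a vector $\zeta^*$ with covariance \eqref{eq:regression}. Once $h\|A\|\le1$, the indicator vanishes unless $|z|\le|\zeta|\le C|G|$. Dominated convergence now gives
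\[
h^{-2}p_h(t)\to\frac{\E|\zeta^*_1\zeta^*_2|}{2\pi s(t_*)}.
\]

Finally, write $c=\cos\psi$. In polar coordinates $\zeta^*$ has the law of $\sqrt v\,R\,(\cos\Phi,\cos(\Phi-\psi))$, where $\E[R^2]=2$ and $\Phi$ is an independent uniform angle. Since $2\cos\Phi\cos(\Phi-\psi)=c+\cos(2\Phi-\psi)$,
\[
\E|\zeta^*_1\zeta^*_2|=\frac v\pi\int_0^\pi|c+\cos y|\,dy=\frac{2v}\pi F(c).
\]
So the limit is $\kappa(t_*)/\pi^2$, as required. \qed

\end{document}
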